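\documentclass[10pt]{article}

\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\ra}{\rightarrow}
\newcommand{\longra}{\longrightarrow}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\caO}{\mathcal{O}}
\newcommand{\caA}{\mathcal{A}}
\newcommand{\caC}{\mathcal{C}}

\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\coker}{coker}

\title{An improved Castelnuovo--de Franchis inequality\\ for varieties of small irregularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

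\maketitle

\begin{abstract}
Let $X$ be a compact K\"ahler manifold of dimension $d$ and irregularity $q\geq 2d-1$ without higher irrational pencils. Gonz\'alez-Alonso's generalization of the Castelnuovo--de Franchis inequality bounds the dimension of the kernel of $\psi_2:\bigwedge^2H^0(X,\Omega^1_X)\ra H^0(X,\Omega^2_X)$ by $\binom{q-2d+2}{2}$. For $q\leq 3d-2$ we replace this quadratic bound by the linear bound $q-2d+1$. The result holds for all geometrically non-degenerate maps to complex tori, and in that generality it is optimal for every $d$ and $q$ in the range. For Albanese maps we show that it is optimal up to a factor of about two.
\end{abstract}

\section{Introduction}

Relations between the holomorphic 1-forms of a compact K\"ahler manifold $X$ tend to come from fibrations. When the relevant fibrations are absent, one therefore expects the wedge product
$$\psi_2:\textstyle\bigwedge^2H^0(X,\Omega_X^1)\longra H^0(X,\Omega^2_X)$$
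to have a small kernel, and $h^{2,0}(X)$ to be large compared with the irregularity $q=q(X)$. The first result of this kind is the Castelnuovo--de Franchis inequality $p_g\geq 2q-3$, valid for surfaces that are not fibred over a curve of genus at least two.

In dimension $d$ the relevant fibrations are the {\em higher irrational pencils} studied by Ran \cite{Ran} and Catanese \cite{Cat}. Assume that $X$ has none. Causin and Pirola \cite{CP} showed that $\psi_2$ is injective if $q\leq 2d-1$, and that its kernel has dimension at most one if $q=2d$. For $q\geq 2d-1$, Gonz\'alez-Alonso \cite{GA} proved
\begin{equation}\label{ineq-GA}
h^{2,0}(X)\ \geq\ \rk\psi_2\ \geq\ 2(d-1)q-\binom{2d-1}{2}\ =\ \binom q2-\binom{q-2d+2}{2}.
\end{equation}
Related inequalities, under other hypotheses, can be found in \cite{LP,Lom,GA2}. For surfaces, $p_g=2q-3$ is attained when $q=4$ by the examples of Schoen \cite{Sch}. It is not attained when $q=5$, by Mendes Lopes, Pardini and Pirola \cite{MPP}, nor when $q\geq6$, by a recent preprint of Du and Ling \cite{DL}.

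The only property of $\ker\psi_2$ behind (\ref{ineq-GA}) is that its non-zero elements have rank at least $2d$, and no better bound follows from that property alone. By using the way in which the tangent spaces of $X$ move, we prove the following.

\begin{thm}\label{thm-main}
Let $X$ be a compact K\"ahler manifold of dimension $d\geq2$ and irregularity $q$, without higher irrational pencils. If $2d-1\leq q\leq 3d-2$, then $\dim\ker\psi_2\leq q-2d+1$. In particular,
\begin{equation}\label{ineq-main}
h^{2,0}(X)\ \geq\ \binom q2-(q-2d+1).
\end{equation}
\end{thm}

This exceeds (\ref{ineq-GA}) by $\binom{q-2d+1}{2}$, so it is a strict improvement whenever $2d+1\leq q\leq 3d-2$. At the end of the range, the bound on the kernel drops from $\binom d2$ to $d-1$.

The absence of higher irrational pencils means that the Albanese map is geometrically non-degenerate (Definition \ref{df-nd}). We prove the bound $q-2d+1$ for the kernel of $f^*:H^0(A,\Omega_A^2)\ra H^0(X,\Omega_X^2)$, where $f:X\ra A$ is any geometrically non-degenerate map to a torus of dimension $q$. Our second result shows that linear growth is the correct one.

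\begin{thm}\label{thm-ex}
Let $q\geq 2d$.
\begin{enumerate}
\item[(i)] If $d\geq2$, there is a geometrically non-degenerate map $f$ from a smooth projective $d$-fold to an abelian variety of dimension $q$ such that the kernel of $f^*$ on holomorphic 2-forms has dimension at least $q-2d+1$.
\item[(ii)] If $d\geq3$, there is a smooth projective $d$-fold of irregularity $q$, without higher irrational pencils, such that
$$\dim\ker\psi_2\ \geq\ \begin{cases}\lfloor q/2\rfloor-d+1&\text{if $d$ is even,}\\ \lfloor q/2\rfloor-d&\text{if $d$ is odd.}\end{cases}$$
\end{enumerate}
\end{thm}

Thus, for $2d\leq q\leq 3d-2$, the largest possible kernel for a geometrically non-degenerate map has dimension exactly $q-2d+1$. For Albanese maps a factor of about two remains between the bound and the examples. These statements concern the rank of $\psi_2$, and we do not claim that $h^{2,0}$ attains (\ref{ineq-main}). Our argument gives no new bound on $h^{2,0}$ when $q\geq 3d-1$.

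The idea of the proof is to contract an element $\kappa\in\ker\psi_2$ with a tangent vector $u$ at a very general point $x$. The result is a 1-form vanishing at $x$. If this form is non-zero whenever $\kappa$ and $u$ are, Hopf's lemma on bilinear maps gives the theorem. Otherwise $x$ lies on a degeneracy locus attached to $\kappa$. The tangent spaces of $X$ are isotropic for $\kappa$, and we show that this makes the locus much larger than the usual determinantal count predicts. It is then large enough to produce a 1-form with a non-isolated zero at $x$, which is impossible.

\section{Notations and preliminaries}

Here we fix the setting and collect the consequences of non-degeneracy that will be needed.

The letter $X$ stands for a connected compact K\"ahler manifold of dimension $d\geq2$. We write $\mP(W)$ for the space of lines in a vector space $W$. Following \cite{Cat}, a {\em higher irrational pencil} on $X$ is a surjective morphism with connected fibres onto a normal variety $Y$, with $0<\dim Y<d$, such that the Albanese map of a smooth model of $Y$ is generically finite and not surjective.

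\begin{thm}[\cite{Cat}, Theorem 1.14; \cite{Ran}, Proposition II.1]\label{GCdF}
If $X$ carries $n\leq d$ linearly independent holomorphic 1-forms whose wedge product is zero, then $X$ has a higher irrational pencil.
\end{thm}

The next notion is the version for maps of one due to Ran \cite{Ran}; see also \cite{Deb}.

\begin{df}\label{df-nd}
A holomorphic map $f:X\ra A$ to a complex torus is {\em geometrically non-degenerate} if
$$\dim\pi(f(X))=\min\{d,\dim B\}$$
for every surjective homomorphism of tori $\pi:A\ra B$.
\end{df}

\begin{lem}\label{lem-alb}
The manifold $X$ has no higher irrational pencils if and only if its Albanese map is geometrically non-degenerate.
\end{lem}
\begin{proof}
Suppose that the image of $X$ in a quotient $B$ of $\Alb(X)$ has dimension less than $n=\min\{d,\dim B\}$. Then $n$ independent 1-forms on $B$ pull back to independent forms with zero product, and Theorem \ref{GCdF} gives a pencil. Conversely, a pencil whose base has smooth model $\widetilde Y$ induces a surjection $\Alb(X)\ra\Alb(\widetilde Y)$. The image of $X$ in $\Alb(\widetilde Y)$ has dimension $\dim\widetilde Y<\min\{d,q(\widetilde Y)\}$.
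\end{proof}

For the rest of this section, $f:X\ra A$ is geometrically non-degenerate. We put
$$V=H^0(A,\Omega^1_A),\qquad K=\ker\left(f^*:\textstyle\bigwedge^2V\ra H^0(X,\Omega_X^2)\right).$$
For a subspace $W\subseteq V$ and a point $y\in X$, let
$$\tau_y:T_yX\longra W^*$$
be the dual of the evaluation map $\alpha\mapsto(f^*\alpha)(y)$. We regard $\kappa\in\bigwedge^2W$ as an alternating form on $W^*$, and write $\iota_u\kappa=\kappa(u,\cdot)\in W$ for $u\in W^*$. Then $\kappa$ lies in $K$ exactly when $\im\tau_y$ is isotropic for $\kappa$ for all $y$.

We call $x\in X$ a {\em good point} if, for every surjection $\pi:A\ra B$, the differential of $\pi\circ f$ at $x$ has rank $\min\{d,\dim B\}$. Since $A$ has only countably many subtori, the good points form the complement of a countable union of proper analytic subsets. The next lemma uses a standard argument with the subtorus generated by a zero locus; compare \cite[Proposition 3.2]{HK}.

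\begin{lem}\label{lem-isol}
Let $x$ be a good point and $0\neq\alpha\in V$. If $f^*\alpha$ vanishes at $x$, then $x$ is an isolated zero of $f^*\alpha$.
\end{lem}
\begin{proof}
Suppose that $x$ lies on a positive-dimensional irreducible component $Z$ of the zero set. For large $n$, the image of
$$Z^{2n}\longra A,\qquad (y_1,y'_1,\ldots,y_n,y'_n)\longmapsto\sum_i\left(f(y_i)-f(y_i')\right),$$
is a subtorus $C$. The form $\alpha$ pulls back to zero on the smooth locus of $Z^{2n}$, so it restricts to zero on $C$. Hence $\alpha=\pi^*\beta$, where $\pi:A\ra A/C$ is the projection and $\beta\neq0$.

The map $\pi\circ f$ is constant on $Z$, so its differential at $x$ is not injective. As $x$ is good, this differential is surjective. Then $f^*\alpha=(\pi\circ f)^*\beta$ does not vanish at $x$, a contradiction.
\end{proof}

\begin{lem}\label{lem-rank}
For every subspace $W\subseteq V$, the map $\tau_y$ has rank $\min\{d,\dim W\}$ at a general point $y$. Every non-zero element of $K$ has rank at least $2d$.
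\end{lem}
\begin{proof}
For the first statement we may assume $\dim W\leq d$. If it fails, the set
$$\{(y,[\alpha])\in X\times\mP(W)\mid (f^*\alpha)(y)=0\}$$
has an irreducible component mapping onto $X$. This component has dimension at least $d>\dim\mP(W)$, so its fibres over $\mP(W)$ have positive dimension at every point. Over a good point this contradicts Lemma \ref{lem-isol}.

Now let $0\neq\kappa\in K$, and let $W$ be the smallest subspace with $\kappa\in\bigwedge^2W$. Then $\kappa$ is a symplectic form on $W^*$ with an isotropic subspace of dimension $\min\{d,\dim W\}$. This forces $\dim W\geq 2d$.
\end{proof}

Finally, we recall {\em Hopf's lemma}: if $P$ and $P'$ are non-zero complex vector spaces and $b:P\times P'\ra P''$ is a bilinear map with $b(v,v')\neq0$ for all non-zero $v$ and $v'$, then
$$\dim P''\geq\dim P+\dim P'-1.$$
Indeed, the projectivized kernel of $P\otimes P'\ra P''$ misses the Segre variety.

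\section{Degeneracy loci of isotropic maps}

This section contains our main tool. A map from a bundle of rank $r$ to a bundle of rank $2r+2s$ is expected to drop rank in codimension $r+2s+1$. If the target is symplectic and the image is isotropic, there is a bound that does not depend on $r$.

\begin{prop}\label{prop-deg}
Let $M$ be a complex manifold, $T$ a holomorphic vector bundle of rank $r\geq1$ on $M$, and $(S,\sigma)$ a symplectic vector space of dimension $2r+2s$, with $s\geq0$. Let $\varphi:T\ra S\otimes\caO_M$ be a holomorphic map whose image is isotropic at every point. Then every irreducible component of
$$R=\{y\in M\mid\varphi_y\text{ is not injective}\}$$
has codimension at most $2s+2$.
\end{prop}

Away from $R$ the sequence $T\ra S\otimes\caO_M\ra T^*$ is a monad. The idea of using its exterior powers is borrowed from the splitting criterion of Mohan Kumar, Peterson and Rao \cite{KPR} for vector bundles on projective spaces.

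\begin{proof}
Consider a component of codimension $e\geq1$. By restricting to a transversal slice at a general point of it, we may assume that $M$ is a ball in $\mC^e$, that $R=\{0\}$, and that $T$ is trivial. Let $t_1,\ldots,t_r$ be a frame of $T$, with dual frame $t_1^*,\ldots,t_r^*$, and define
$$\varphi^\dagger:S\otimes\caO_M\longra T^*,\qquad\varphi^\dagger(v)=\sum_i\sigma(\varphi(t_i),v)\,t_i^*.$$
This map is surjective exactly where $\varphi$ is injective, and $\varphi^\dagger\circ\varphi=0$ by isotropy.

Consider the sheaf of algebras
$$\caA=\Sym T\otimes{\textstyle\bigwedge} S\otimes\Sym T^*,$$
in which the elements of $S$ are odd and those of $T$ and $T^*$ are even. Give the summand $\Sym^aT\otimes\bigwedge^bS\otimes\Sym^cT^*$ {\em weight} $a+b+c$ and {\em degree} $c-a$. Let $D$ be the odd $\caO_M$-linear derivation that equals $\varphi$ on $T$, $\varphi^\dagger$ on $S$, and zero on $T^*$. It preserves the weight and raises the degree by one. Also $D^2=0$, because $D^2$ is a derivation vanishing on the generators. So the part $\caA_k$ of weight $k$ is a complex of vector bundles, placed in degrees $-k,\ldots,k$. We set $\caA_{-1}=0$.

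Choose a symplectic basis $\{v_j,v_j'\}_{1\leq j\leq r+s}$ of $S$, with $\sigma(v_j,v'_j)=1$, and put
$$\theta=\sum_jv_j\wedge v_j'+\sum_it_it_i^*.$$
This element has weight 2 and degree 0, and does not depend on the symplectic basis. Since $\sum_j\left(\sigma(v,v_j)v_j'-\sigma(v,v_j')v_j\right)=-v$ for all $v\in S$, we have
$$D\theta=-\sum_i\varphi(t_i)\,t_i^*+\sum_i\varphi(t_i)\,t_i^*=0.$$
Multiplication by $\theta$ is therefore a morphism of complexes $\caA_{s-1}\ra\caA_{s+1}$. Let $\caC$ be its cone, with terms
$$\caC^n=\caA_{s-1}^{n+1}\oplus\caA_{s+1}^n,\qquad -s-1\leq n\leq s+1.$$

We claim that $\caC$ is exact away from the origin. It is enough to check this on the fibre at a point $y\neq0$. There we can choose the symplectic basis so that $v_i=\varphi_y(t_i)$ for $i\leq r$. Then
$$Dt_i=v_i,\qquad Dv_i'=t_i^*\qquad(i\leq r),$$
and $D$ kills the other generators. Let $E$ be the $2s$-dimensional span of the $v_j,v'_j$ with $j>r$. The fibre of $\caA$ is the tensor product of three complexes: the polynomial de Rham complex in the $t_i$, the Koszul complex of the $t_i^*$, and $\bigwedge E$ with zero differential. The first two have only the constants as cohomology. Hence the projection onto $\bigwedge E$ is a quasi-isomorphism of algebras. It sends $\theta$ to $\sum_{j>r}v_j\wedge v_j'$, and multiplication by this non-degenerate bivector is an isomorphism $\bigwedge^{s-1}E\ra\bigwedge^{s+1}E$ (both sides are zero if $s=0$). This proves the claim.

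On the other hand, the last differential of $\caC$ is the map $S\otimes\Sym^sT^*\ra\Sym^{s+1}T^*$ induced by $\varphi^\dagger$. Its cokernel is $\Sym^{s+1}(\coker\varphi^\dagger)$, whose fibre at the origin is not zero.

The stalk $\caC_0$ is thus a complex of finite free modules of length $2s+2$ over a regular local ring of dimension $e$. Its cohomology modules have finite length, and the last one is non-zero. If $e>2s+2$, the acyclicity lemma of Peskine and Szpiro \cite[Lemma 20.11]{Eis} shows that $\caC_0$ is a free resolution of that last module. But a non-zero module of finite length has projective dimension $e$, by the Auslander--Buchsbaum formula. Hence $e\leq 2s+2$.
\end{proof}

\section{Bounds on $h^{2,0}$}

We now apply Proposition \ref{prop-deg} to the tangent bundle of $X$. In the following statement there is no restriction on the dimension of $A$.

\begin{thm}\label{thm-W}
Let $f:X\ra A$ be geometrically non-degenerate, and let $W\subseteq V$ be a subspace with $2d-1\leq\dim W\leq 3d-2$. Then
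$$\dim\left(K\cap{\textstyle\bigwedge^2}W\right)\leq\dim W-2d+1.$$
\end{thm}
\begin{proof}
Write $K_W=K\cap\bigwedge^2W$ and assume $K_W\neq0$. We may replace $W$ by the smallest subspace whose second exterior power contains $K_W$. After doing so,
\begin{equation}\label{eq-supp}
\text{for every }0\neq u\in W^*\text{ there is }\kappa'\in K_W\text{ with }\iota_u\kappa'\neq0.
\end{equation}
Put $w=\dim W$. By Lemma \ref{lem-rank} we have $w\geq 2d$, and the open set $U\subseteq X$ on which $\tau_y:T_yX\ra W^*$ is injective is not empty. Fix a good point $x\in U$. Because $\im\tau_x$ is isotropic for all elements of $K_W$, contraction gives a bilinear map
\begin{equation}\label{eq-bil}
K_W\times\im\tau_x\longra(\im\tau_x)^\perp\subset W,\qquad(\kappa,u)\longmapsto\iota_u\kappa.
\end{equation}
We will show that it does not vanish on any pair of non-zero vectors. Hopf's lemma then gives $w-d\geq\dim K_W+d-1$, which is the desired inequality.

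Suppose on the contrary that $0\neq\kappa\in K_W$ has a radical $N\subset W^*$ that meets $\im\tau_x$ non-trivially. Let $c=\dim N\geq1$. The space $S=W^*/N$ is symplectic, and by Lemma \ref{lem-rank} its dimension is
$$w-c=2d+2s\qquad\text{with }s\geq0.$$
The maps $\tau_y$ induce a map $\varphi:T_U\ra S\otimes\caO_U$ with isotropic image. Its degeneracy locus is
$$R=\{y\in U\mid N\cap\im\tau_y\neq0\},$$
which contains $x$. Let $R_0$ be an irreducible component of $R$ through $x$. By Proposition \ref{prop-deg},
\begin{equation}\label{eq-dim}
\dim R_0\ \geq\ d-2s-2\ =\ (3d-2-w)+c\ \geq\ c.
\end{equation}

Consider the analytic set
$$Z=\{(y,[u])\in U\times\mP(N)\mid u\in\im\tau_y\}.$$
It maps properly onto $R$, so one of its irreducible components $Z_0$ maps onto $R_0$. Choose a point $(x,[u])\in Z_0$. By (\ref{eq-dim}) we have $\dim Z_0\geq c>\dim\mP(N)$, so the fibre of $Z_0\ra\mP(N)$ has positive dimension at $(x,[u])$. In other words,
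$$Y_u=\{y\in U\mid u\in\im\tau_y\}$$
has positive dimension at $x$.

By (\ref{eq-supp}) there is $\kappa'\in K_W$ with $\alpha=\iota_u\kappa'\neq0$. For $y\in Y_u$ and $\xi\in T_yX$,
$$(f^*\alpha)(\xi)=\kappa'(u,\tau_y\xi)=0,$$
since both arguments lie in the isotropic subspace $\im\tau_y$. So $f^*\alpha$ vanishes at all points of $Y_u$, contradicting Lemma \ref{lem-isol}.
\end{proof}

Taking $W=V$ we obtain the following.

\begin{cor}\label{cor-rel}
If $f:X\ra A$ is geometrically non-degenerate and $q=\dim A$ satisfies $2d-1\leq q\leq 3d-2$, then $\dim K\leq q-2d+1$.
\end{cor}

\begin{proof}[Proof of Theorem \ref{thm-main}]
By Lemma \ref{lem-alb}, Corollary \ref{cor-rel} applies to the Albanese map, for which $K=\ker\psi_2$.
\end{proof}

In \cite{GA}, inequality (\ref{ineq-GA}) is deduced from the exactness of the Grassmannian BGG complex
\begin{equation}\label{eq-bgg}
0\longra\Sym^2W\longra W\otimes H^0(X,\Omega_X^1)\longra H^0(X,\Omega^2_X)
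\end{equation}
at a general subspace $W$ of even dimension at most $2d-2$. In our range this can also be strengthened.

\begin{cor}
Let $X$ be as in Theorem \ref{thm-main}. The complex (\ref{eq-bgg}) is exact at a general subspace $W\subseteq H^0(X,\Omega_X^1)$ of codimension $\ell$ if and only if $\binom\ell2\geq\dim\ker\psi_2$. In particular, it is exact at such a subspace whenever $\binom\ell2\geq q-2d+1$.
\end{cor}
\begin{proof}
Exactness means that $K\ra\bigwedge^2(V/W)$ is injective, so the condition is necessary. For the converse it is enough to treat the smallest $\ell$ that satisfies it. This $\ell$ is at most $d$, because $\dim K\leq d-1$.

Let $0\neq\kappa\in K$, and let $S$ be the quotient of $V^*$ by its radical, so that $\dim S\geq2d\geq2\ell$. The $\ell$-tuples in $S$ that span an isotropic subspace of dimension $\rho$ form a variety of dimension
$$\rho(\dim S-\rho)-\binom\rho2+\rho\ell,$$
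which increases with $\rho$ for $\rho\leq\ell$. It follows that the $\ell$-tuples in $V^*$ with $\kappa$-isotropic span have codimension $\binom\ell2>\dim\mP(K)$. So a general $\ell$-dimensional subspace of $V^*$ is isotropic for no non-zero element of $K$.
\end{proof}

\section{Examples}

We finish by proving Theorem \ref{thm-ex}. Both families are fibre products of double covers of an abelian variety.

\begin{proof}[Proof of Theorem \ref{thm-ex}(i)]
Let $E$ and $F$ be non-isogenous elliptic curves, with non-zero holomorphic 1-forms $dz$ and $dw$. Write both as double covers of $\mP^1$, and let $C$ be the normalization of $E\times_{\mP^1}F$, with projections $g:C\ra E$ and $h:C\ra F$. Then $g$ is a ramified double cover, and its involution changes the sign of the non-zero rational function $r=h^*dw/g^*dz$.

Put $n=q-d$ and $m=q-1$. For $1\leq i\leq m$ define
$$\ell_i:E^d\longra E,\qquad\ell_i(z_0,\ldots,z_{d-1})=\sum_ai^az_a.$$
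The pull-backs of $g$ by the $\ell_i$ have non-empty branch divisors, no two of which share a component. Hence
$$\{(z,p_1,\ldots,p_m)\in E^d\times C^m\mid g(p_i)=\ell_i(z)\text{ for all }i\}$$
has a single component dominating $E^d$, and it is generically Galois with group $(\mZ/2)^m$. Let $X$ be a desingularization of this component, and define
$$f=(z,w_0,\ldots,w_{n-1}):X\longra E^d\times F^n,\qquad w_b=\sum_ii^b\,h(p_i).$$
On $X$ we have $dw_b=\sum_ii^b\,r(p_i)\,d\ell_i$. The $q-2d+1$ linearly independent forms
$$\kappa_j=\sum_{a=0}^{d-1}dz_a\wedge dw_{a+j}\qquad(0\leq j\leq n-d)$$
on $E^d\times F^n$ therefore satisfy $f^*\kappa_j=\sum_ii^j\,r(p_i)\,d\ell_i\wedge d\ell_i=0$.

It remains to see that $f$ is geometrically non-degenerate. As $E$ and $F$ are not isogenous, the 1-forms coming from a quotient torus form a subspace $W_0\oplus W_1$, with $W_0\subseteq\langle dz_a\rangle$ and $W_1\subseteq\langle dw_b\rangle$. At a general point of $X$, identify the tangent vector $\sum v_a\,\partial/\partial z_a$ with the polynomial $v(t)=\sum v_at^a$, and the form $\sum c_b\,dw_b$ with $c(t)=\sum c_bt^b$. The value of the form on the vector is
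\begin{equation}\label{eq-pair}
\sum_ir(p_i)\,c(i)\,v(i).
\end{equation}
We must show that this pairing has maximal rank on $W_1\times W_0^\perp$. For this it suffices to show that it is generically non-degenerate on any two spaces of polynomials $\langle c_1,\ldots,c_k\rangle$ and $\langle v_1,\ldots,v_k\rangle$ of the same dimension $k$, with $\deg c_\mu<n$ and $\deg v_\mu<d$.

The product
$$\Delta(t_1,\ldots,t_k)=\det\left(c_\mu(t_\nu)\right)\det\left(v_\mu(t_\nu)\right)$$
is a non-zero symmetric polynomial, of degree at most $n+d-2<m$ in each variable. So it does not vanish on all of $\{1,\ldots,m\}^k$. By the Cauchy--Binet formula, the determinant of (\ref{eq-pair}) is
$$\sum_{i_1<\cdots<i_k}\Delta(i_1,\ldots,i_k)\,r(p_{i_1})\cdots r(p_{i_k}).$$
The products in this sum belong to distinct characters of $(\mZ/2)^m$, and some coefficient is non-zero. Hence the determinant is not identically zero.
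\end{proof}

The varieties just constructed map onto $C$, so $f$ is not their Albanese map. To obtain varieties without pencils we use abelian surfaces instead of elliptic curves, and remove the unwanted 1-forms by an involution. The building block is a correspondence between two abelian surfaces with birational Kummer surfaces. Such correspondences were used by Bogomolov and Tschinkel \cite{BT} to construct Lagrangian surfaces.

Let $\Gamma$ be a curve of genus two whose Jacobian $J$ has $\End(J)=\mZ$. Embed $\Gamma$ in $J$ by means of a Weierstrass point, so that $-\Gamma=\Gamma$. Fix a basis $\omega_1,\omega_2$ of $H^0(J,\Omega_J^1)$ and put $\sigma=\omega_1\wedge\omega_2$. The maps
$$\mu,\delta:\Gamma\times\Gamma\longra J,\qquad\mu(p,p')=p+p',\qquad\delta(p,p')=p-p',$$
satisfy $\mu^*\sigma=-\delta^*\sigma$. The map $\delta$ has degree two. Its involution is $(p,p')\mapsto(-p',-p)$, which changes the sign of $\mu$, and its branch divisor is the curve $D=\{2p\mid p\in\Gamma\}$.

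Fix integers $n\geq k\geq2$, and for $1\leq i\leq n$ define
$$\ell_i:J^k\longra J,\qquad\ell_i(z_0,\ldots,z_{k-1})=\sum_ai^az_a.$$
No two of the divisors $D_i=\ell_i^{-1}(D)$ share a component. Hence
$$\left\{\left(z,(p_i,p_i')_i\right)\in J^k\times(\Gamma\times\Gamma)^n\mid p_i-p_i'=\ell_i(z)\text{ for all }i\right\}$$
has a single component $\widetilde X$ dominating $J^k$, generically Galois with group $(\mZ/2)^n$. It carries the involution
$$\varepsilon:\left(z,(p_i,p_i')_i\right)\longmapsto\left(-z,(p_i',p_i)_i\right).$$
Let $X_{k,n}$ be a desingularization of $\widetilde X/\varepsilon$. The sums $p_i+p_i'$ define a map $f:X_{k,n}\ra J^n$.

For $I\subseteq\{1,\ldots,n\}$, let $H_I$ be the space of holomorphic 1-forms on a smooth model of $\widetilde X$ on which the $i$-th generator of $(\mZ/2)^n$ acts by $-1$ if $i\in I$ and by $+1$ otherwise. For $I\neq\emptyset$, let $Z_I\ra J^k$ be the normal double cover given by this character. It is branched along $\sum_{i\in I}D_i$.

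\begin{lem}\label{lem-van}
If $|I|\geq2$, then $H_I=0$.
\end{lem}
\begin{proof}
A form $\eta\in H_I$ is a closed anti-invariant holomorphic 1-form on the smooth locus of $Z_I$. Fix $i\in I$ and a general point $p\in D$, and set $P=\ell_i^{-1}(p)\cong J^{k-1}$.

We first check that $D'=\sum_{j\in I\setminus\{i\}}D_j$ restricts to a reduced divisor on $P$. For $k\geq3$ this holds because any three of the $\ell_j$ give a surjection onto $J^3$. For $k=2$, the coordinate $z_1$ identifies $P$ with $J$, and $\ell_j=p+(j-i)z_1$ on $P$. So each $D_j|_P$ is reduced and, as $p$ varies locally, it is the translate of a fixed divisor by $-p/(j-i)$. If two of these had a common component for general $p$, some curve in $J$ would have infinite stabilizer. This is impossible because $J$ is simple.

Let $G\subset P$ be a general complete intersection curve of very ample divisors. It meets $D'$ transversally at smooth points, and so does $G+t$ for $t$ in a small ball around $0\in J^k$. The preimages of these curves in $Z_{I\setminus\{i\}}$ form a smooth proper family over the ball.

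Let $\chi$ be a local equation of $D$ at $p$. The map $\ell_i$ is constant on $G+t$, with value $p+\ell_i(t)$. Hence, where $\chi(p+\ell_i(t))\neq0$, the preimages $G_t$ of $G+t$ in $Z_I$ lie in the smooth locus and form the same family twisted by $\sqrt{\chi(p+\ell_i(t))}$. The monodromy around the hypersurface $\chi(p+\ell_i(t))=0$ is therefore the covering involution of $G_t$. The periods of $\eta$ on $G_t$ are locally constant, since $\eta$ is closed, and the involution changes their sign. So they all vanish, and $\eta|_{G_t}=0$.

Let $v$ be a tangent vector to $G$, extended to an invariant vector field on $J^k$. We have shown that the rational function $\eta(v)$ vanishes on a non-empty open set, so it vanishes identically. The vectors $v$ span the tangent space of $\ker\ell_i$, because $G$ lies in no translate of a proper abelian subvariety of $P$. Thus $\eta$ annihilates this tangent space for every $i\in I$. Since $\ker\ell_i+\ker\ell_j=J^k$ for $i\neq j$, we conclude that $\eta=0$.
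\end{proof}

\begin{prop}\label{prop-abs}
The variety $X_{k,n}$ has dimension $2k$ and irregularity $2n$, has no higher irrational pencils, and satisfies $\dim\ker\psi_2\geq n-2k+1$.
\end{prop}
\begin{proof}
Let $\alpha_i$ and $\beta_i$ be the pull-backs of $\omega_1$ and $\omega_2$ by the $i$-th coordinate of $f$. The cover $Z_{\{i\}}$ is birational to $\Gamma\times\Gamma\times J^{k-1}$, so $H_{\{i\}}=\langle\alpha_i,\beta_i\rangle$. These forms are invariant under $\varepsilon$, whereas $\varepsilon$ acts by $-1$ on $H_\emptyset=H^0(J^k,\Omega^1)$. By Lemma \ref{lem-van}, the $\alpha_i$ and $\beta_i$ form a basis of $H^0(X_{k,n},\Omega^1)$. So the irregularity is $2n$, and $f$ is the Albanese map up to isogeny.

Next, $\alpha_i\wedge\beta_i=-\ell_i^*\sigma$ depends on $i$ as a polynomial of degree at most $2k-2$. These $n$ forms thus span a space of dimension at most $2k-1$, which gives the bound on $\ker\psi_2$.

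By Lemma \ref{lem-alb}, it remains to prove that $f$ is geometrically non-degenerate. Since $\End(J)=\mZ$, every quotient of $J^n$ is given, up to isogeny, by an integer matrix $M$ with $n$ columns and independent rows. After adding or deleting rows, it suffices to show that $M\circ f:X_{k,n}\ra J^k$ is surjective when $M$ has $k$ rows.

For $|I|=k$, let $M_I$ be the corresponding minor of $M$, and let $L_I\neq0$ be the Vandermonde determinant $\det(i^a)_{i\in I,\,0\leq a<k}$. Write $\alpha_I=\bigwedge_{i\in I}\alpha_i$ and $\beta_I=\bigwedge_{i\in I}\beta_i$, and let $\Omega$ be the product of the pull-backs of $\sigma$ by the $k$ projections of $J^k$. Then
$$(M\circ f)^*\Omega=\pm\Big(\sum_IM_I\alpha_I\Big)\wedge\Big(\sum_IM_I\beta_I\Big).$$
On $\widetilde X$, the $(\mZ/2)^n$-invariant part of this form is, up to a global sign,
$$\sum_IM_I^2\bigwedge_{i\in I}\ell_i^*\sigma=\Big(\sum_IM_I^2L_I^2\Big)\,z^*\Omega.$$
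The coefficient is a positive integer. So $(M\circ f)^*\Omega\neq0$, and $M\circ f$ is surjective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-ex}(ii)]
Take $k=\lceil d/2\rceil$ and $n=\lfloor q/2\rfloor$. Let $X'$ be $X_{k,n}$ if $q$ is even, and the product of $X_{k,n}$ with an elliptic curve $E$ if $q$ is odd. Every quotient of $J^n\times E$ is isogenous to a product of quotients of the two factors. So in both cases the image of $X'$ in any quotient $B$ of $\Alb(X')$ has dimension at least $\min\{2k,\dim B\}$.

Let $X\subseteq X'$ be a very general complete intersection of very ample divisors, of dimension $d$ (with $X=X'$ if $\dim X'=d$). By the Lefschetz theorem, $\Alb(X)=\Alb(X')$, so $q(X)=q$. The image of $X$ in each of the countably many quotients $B$ has dimension $\min\{d,\dim B\}$, so $X$ has no higher irrational pencils. Finally, the relations of Proposition \ref{prop-abs} still hold on $X$, whence $\dim\ker\psi_2\geq n-2k+1$.
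\end{proof}

\begin{rmk}
For $n=2k$, Proposition \ref{prop-abs} gives a variety without higher irrational pencils that has $q=2d$ and $\ker\psi_2\neq0$. So the range $q\leq 2d-1$ in the injectivity theorem of Causin and Pirola cannot be enlarged in any even dimension $d\geq4$.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{BT} F.~Bogomolov and Y.~Tschinkel. Lagrangian subvarieties of abelian fourfolds. {\em Asian J. Math.}, 4:19--36, 2000.

\bibitem{Cat} F.~Catanese. Moduli and classification of irregular Kaehler manifolds (and algebraic varieties) with Albanese general type fibrations. {\em Invent. Math.}, 104:263--289, 1991.

\bibitem{CP} A.~Causin and G.~P. Pirola. Hermitian matrices and cohomology of K\"ahler varieties. {\em Manuscripta Math.}, 121:157--168, 2006.

\bibitem{Deb} O.~Debarre. Fulton--Hansen and Barth--Lefschetz theorems for subvarieties of abelian varieties. {\em J. Reine Angew. Math.}, 467:187--197, 1995.

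\bibitem{DL} J.~Du and S.~Ling. Algebraic surfaces of general type with $p_g=2q-3$. arXiv:2612.04806.

\bibitem{Eis} D.~Eisenbud. {\em Commutative Algebra with a View Toward Algebraic Geometry}. Graduate Texts in Mathematics 150, Springer, 1995.

\bibitem{GA} V.~Gonz\'alez-Alonso. A generalization of the Castelnuovo-de Franchis inequality. arXiv:1211.2486.

\bibitem{GA2} V.~Gonz\'alez-Alonso. Grassmannian BGG complexes and Hodge numbers of irregular varieties. arXiv:1309.3416.

\bibitem{HK} C.~D. Hacon and S.~J. Kov\'acs. Holomorphic one-forms on varieties of general type. arXiv:math/0411049.

\bibitem{LP} R.~Lazarsfeld and M.~Popa. Derivative complex, BGG correspondence, and numerical inequalities for compact K\"ahler manifolds. {\em Invent. Math.}, 182:605--633, 2010.

\bibitem{Lom} L.~Lombardi. Inequalities for the Hodge numbers of irregular compact Kaehler manifolds. arXiv:1103.1704.

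\bibitem{MPP} M.~Mendes Lopes, R.~Pardini and G.~P. Pirola. On surfaces of general type with $q=5$. {\em Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)}, 11:999--1007, 2012.

\bibitem{KPR} N.~Mohan Kumar, C.~Peterson and A.~P. Rao. Monads on projective spaces. {\em Manuscripta Math.}, 112:183--189, 2003.

\bibitem{Ran} Z.~Ran. On subvarieties of abelian varieties. {\em Invent. Math.}, 62:459--479, 1981.

\bibitem{Sch} C.~Schoen. A family of surfaces constructed from genus 2 curves. {\em Internat. J. Math.}, 18:585--612, 2007.

\end{thebibliography}

\end{document}
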